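# Sendov's conjectures on the Whitney constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous function whose integrals over $k$ equal parts of an interval vanish is bounded by its $k$-th modulus of smoothness. This was conjectured by Kryakin and was known for $k\le 8$. It implies Sendov's conjecture that the Whitney constants are at most $1$. We also prove Sendov's conjecture that the Whitney interpolation constants are at most $2$. Finally, we show that these two sequences of constants converge to $1/2$ and $1$.

## 1. Introduction

For a real function $f\in C[0,k]$ put

$$b_j=(-1)^j\binom kj,\qquad D(\alpha,h)=\sum_{j=0}^k b_jf(\alpha+jh),\qquad \omega_k(f)=\sup_{0\le\alpha\le\alpha+kh\le k}|D(\alpha,h)|.$$

Whitney [W] proved that $\|f-P\|_\infty\le C_k\,\omega_k(f)$ for some polynomial $P$ of degree less than $k$. There are three standard best constants in this inequality:

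- $W_k$, when $P$ is the polynomial of best approximation;
- $W_k'$, when $P$ interpolates $f$ at $k$ equidistant points including the endpoints;
- $\widetilde W_k$, when $P$ is determined by $\int_0^j(f-P)=0$ for $j=1,\dots,k$.

They do not depend on the interval, and $W_k\le\widetilde W_k$. In 1982 Sendov [S1] conjectured that $W_k\le1$ and $W_k'\le2$ for all $k$. Kryakin's "Main Conjecture" [K3] states that $\widetilde W_k=1$.

**Previous results.** Sendov [S2] proved that the $W_k$ are bounded, and Kryakin [K1] improved the bound. The best general estimates are due to Gilewicz, Kryakin and Shevchuk [GKS]:

$$W_k\le\widetilde W_k\le 2+e^{-2},\qquad W_k'\le 3,\qquad W_k\le2\ \text{ for }k\le 82000.$$

The equality $\widetilde W_k=1$ is known for $k\le 8$, by Kryakin [K2] and Zhelnov [Z1, Z3]; see the accounts in [K3] and [BK]. The bound $W_k'\le2$ is known for $k\le3$ [W], $k=4$ [D] and $k=5,6,7$ [Z2].

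**New results.**

**Theorem 1.** $\widetilde W_k=1$ for every $k\ge9$.

**Theorem 2.** $W_k'\le2$ for every $k\ge8$.

With the cited results for small $k$, all three conjectures therefore hold for every $k$. For large $k$ we improve both of Sendov's conjectured bounds by an asymptotic factor of two, which is optimal.

**Theorem 3.** There is an absolute constant $C$ such that, for $k\ge2$,

$$\frac12\le W_k\le\frac12+\frac C{\log k},\qquad 1\le W_k'\le1+\frac C{\log k}.$$

**Method.** We start from the idea behind Pinelis's alternative to the Euler–Maclaurin formula [P]: a value of $f$ is recovered from integrals only, with binomial weights that cancel polynomials. His pointwise approximation is the case $k=2m$, $i=m$, $h=1/2$ of identity (3) below. Identities of this type, including (2), were used earlier by Zhuk and Natanson [ZN] and in [S2, K1, GKS].

Our new step is to vary the scale of the formula continuously. The error then satisfies a differential equation driven by $k$-th differences. An integrating factor for this equation gives the exact constant $1$ near the endpoints. The only numerical input is Lemma 6, which can be checked with a pocket calculator.

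**Conventions.** In all upper bounds we assume $k\ge8$ and $\omega_k(f)\le1$. We write $H_i=\sum_{j\le i}1/j$, $H=H_k$ and $n=\lceil k/2\rceil$. "By symmetry" refers to the reflection $x\mapsto k-x$.

## 2. Values from integrals

For real $y\in[0,k]$ let $C(y)=\binom ky$, defined by the gamma function. It is log-concave and symmetric about $k/2$. Put

$$\ell(y)=\prod_{j=1}^k\Big(1-\frac yj\Big),\qquad \Omega(y)=y\ell(y)=\frac{\sin\pi y}{\pi C(y)}.$$

The Lagrange basis for the nodes $0,\dots,k$ is $b_j\Omega(y)/(y-j)$. Hence $\sum_j b_j/(y-j)=1/\Omega(y)$. Expanding at $y=i$ gives

$$\sum_{j\ne i}\frac{b_j}{j-i}=b_i(H_i-H_{k-i}).\tag{1}$$

A *progression* $a=(\alpha,h)$ consists of the nodes $a_j=\alpha+jh\in[0,k]$, $0\le j\le k$, with $h>0$. We also write $a_y=\alpha+yh$ for real $y$. Let $F'=f$, and let $\Phi_a$ be the polynomial of degree at most $k$ interpolating $F$ at these nodes. Set

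$$G_a=F-\Phi_a,\qquad g_a=G_a'.$$

For $a=(0,1)$ we write simply $G$ and $g$. The upper bound in Theorem 1 says that $|g|\le1$.

Average the differences over the contractions of $a$ towards $a_y$:

$$M_a(y)=\frac1h\int_0^hD(a_y-ys,s)\,ds=\sum_{j=0}^k b_j\frac{F(a_j)-F(a_y)}{(j-y)h},\qquad 0\le y\le k.$$

A quotient with $j=y$ means $f(a_j)$. Clearly $|M_a(y)|\le1$. Neither $D$ nor $M_a$ changes when a polynomial of degree less than $k$ is subtracted from $f$. Replacing $F$ by $G_a$ therefore gives

$$G_a(a_y)=h\Omega(y)M_a(y),\qquad b_jg_a(a_j)=M_a(j),\qquad \sum_{j=0}^kM_a(j)=D(\alpha,h).\tag{2}$$

In particular $|g(0)|\le1$. More generally, if $\Gamma-F$ is a polynomial of degree at most $k$, then (1) gives

$$M_a(i)=b_i\Gamma'(a_i)+\frac1h\Big[b_i(H_{k-i}-H_i)\Gamma(a_i)+\sum_{j\ne i}\frac{b_j\Gamma(a_j)}{j-i}\Big].\tag{3}$$

We first improve the bound $|M_a|\le1$. Define numbers $m_j=m_{k-j}$ by $m_0=m_{n-1}=m_n=1$ and

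$$m_j=\frac{k}{(j+1)(k-j)}+\frac{j\,m_{j+1}}{k-j},\qquad j=n-2,\dots,1.\tag{4}$$

Induction gives $m_j\le1$. Also $m_1\ge1/2$.

**Lemma 4.** For $0\le j\le n-1$ and $y\in[j,j+1]$, every progression satisfies $|M_a(y)|\le m_jC(y)/C(j)$.

*Proof.* For $0\le y\le k-1$ we have the shift identity

$$(k-y)M_{(\alpha+h,h)}(y)+(y+1)M_{(\alpha,h)}(y+1)=\frac1h\int_0^hD(\alpha+t,h)\,dt.\tag{5}$$

Indeed, with $b_{-1}=b_{k+1}=0$,

$$(k-y)b_{i-1}+(y+1)b_i=(i-y-1)(b_{i-1}-b_i).$$

So the left side of (5) equals $h^{-1}\sum_i b_i\big(F(a_{i+1})-F(a_i)\big)$, as does the right side.

Put $R=C(y)/C(j)\ge1$. The cases $j=0$ and $j=n-1$ are trivial. For the others we use downward induction.

Let $h'=jh/(j+1)$ and $a'=(a_y-yh',h')$. Splitting the integral at $h'$ gives

$$|M_a(y)|\le\frac1{j+1}+\frac j{j+1}|M_{a'}(y)|.$$

Since $(y+1)h'\le yh$, the progression $a'$ can be shifted one step to the left inside $[0,k]$. By (5) and the induction hypothesis,

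$$|M_{a'}(y)|\le\frac1{k-y}+\frac{(y+1)C(y+1)}{(k-y)C(j+1)}m_{j+1}\le R\,\frac{1+(j+1)m_{j+1}}{k-j}.$$

Here we used that $(y+1)C(y+1)=(k-y)C(y)$, and that this function increases for $y\le(k-1)/2$. The claim now follows from (4). ∎

By symmetry, $|M_a(j)|\le m_j$ for all $j$. For $1\le j\le k$ put

$$c_j=\frac1j-\frac1n,\qquad \lambda_j=m_j|c_j|,\qquad \sigma=\sum_{j=1}^k\lambda_j.$$

For $0\le p\le1$, the point $j+p(1-j/n)$ lies in $[j,j+1]$ if $j<n$ and in $[j-1,j]$ if $j>n$. So (2), Lemma 4 and symmetry give

$$\sum_{j=1}^k\frac1j\big|b_jG_a(a_{j+p(1-j/n)})\big|\le hp\,\sigma.\tag{6}$$

The next lemma handles all points away from the endpoints.

**Lemma 5.** Let $x=i+\delta\le k/2$, where $1\le i\le n-1$ and $0\le\delta\le1$. Then

$$C(i)|g(x)|\le m_i+2H\delta\,\frac{k-i}{k-x}.$$

Consequently,

$$|g(x)|\le\frac{1+2H(1+2/k)}{k}<0.98\qquad(1\le x\le k-1).\tag{7}$$

*Proof.* By (2) we may assume $\delta>0$. Use the progression $a_j=j+d_j$, where $d_j=\delta(k-j)/(k-i)$. It has $a_i=x$, $a_k=k$ and step $(k-x)/(k-i)$. By (2),

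$$|b_jG(a_j)|\le\min(d_j,\tfrac12)\,C(j)/C(j+d_j).$$

For $j\le i$ this is at most $d_j=\delta\big(1+\frac{i-j}{k-i}\big)$.

For $i<j<k$ we have $\frac{j+1}{k-j}\le\frac{2\delta}{d_j}-1$, because $k+1\le2(k-i)$. Log-concavity and Bernoulli's inequality give

$$\frac{C(j)}{C(j+d_j)}\le\Big(\frac{j+1}{k-j}\Big)^{d_j}\le1+2(\delta-d_j).$$

Hence $|b_jG(a_j)|\le\delta$ for these $j$. Also $G(a_k)=0$.

So the bracket in (3), with $\Gamma=G$, has absolute value at most $\delta\big(2H_{k-i}+\frac i{k-i}\big)\le2H\delta$. This proves the first claim. For (7), use $C(i)\ge k$ and symmetry. The middle expression in (7) decreases in $k$ and is less than $0.98$ at $k=8$. ∎

## 3. Some constants

For $0\le p\le1$ define

$$q_j(p)=\prod_{1\le i\le k,\ i\ne j}\Big(1-\frac pi\Big),\qquad q=q_n,\qquad w=pq,\qquad z_j=\frac p{1-p/j}.$$

For $j\neq n$ define the polynomials $r_j=q/(1-p/j)$ and $R_j=p^2r_j=wz_j$. Since $c_n=0$, the index $n$ is omitted from sums involving $c_j$ or $\lambda_j$. We have

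$$pq_j=w(1+c_jz_j)=w+c_jR_j.\tag{8}$$

On $[0,1]$ the polynomials $q$ and $r_j$ are decreasing, convex and log-concave. Put

$$X(p)=\frac{pw'}{w}=1-\sum_{j\ne n}\frac p{j-p}.$$

Let $p_*\in(0,1)$ be the zero of $X$, which is the maximum point of $w$. Write

$$q_*=q(p_*),\qquad w_*=w(p_*),\qquad t_j=\frac{p_*}{j-p_*}.$$

Then $\sum_{j\ne n}t_j=1$ and $1/q_*=\prod_{j\ne n}(1+t_j)$. Finally, define

$$E(y)=\sum_j\lambda_j\Big(\int_y^1|R_j'(p)|\frac{dp}p+R_j(1)\Big),$$

$$\tau=\frac{E(p_*)}{w_*},\qquad \sigma_1=\sum_j\lambda_j(1+t_j),\qquad K=\frac{1/q_*-5/8}{p_*}.$$

**Lemma 6.** The following bounds hold.

| $k$ | $p_*\le\bar p$ | $1/q_*\ge$ | $\lambda_1\le$ | $\lambda_2\le$ | $\sigma\le$ | $\sigma_1\le$ | $\tau\le$ |
|---|---|---|---|---|---|---|---|
| 8 | 0.322 | 2.422 | 0.512 | 0.195 | 1.103 | 1.432 | 2.569 |
| 9 | 0.308 | 2.447 | 0.518 | 0.204 | 1.094 | 1.405 | 2.201 |
| 10 | 0.3003 | 2.461 | 0.499 | 0.184 | 1.118 | 1.414 | 2.352 |
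| 11 | 0.292 | 2.475 | 0.505 | 0.186 | 1.107 | 1.392 | 2.281 |
| $\ge12$ | 0.286 | 2.465 | 0.539 | 0.231 | 1.194 | 1.494 | 2.405 |

In particular,

$$1.026\,(2\sigma+\sigma_1)+\tau<K\qquad(k\ge9).\tag{9}$$

*Proof.* **Bounds for $p_*$ and $q_*$.** Direct evaluation gives $X(\bar p)<0$ for $k=8,\dots,12$, and $X(p)$ decreases in $k$. So $p_*\le\bar p$.

The function $\varphi(t)=(1+t)e^{-t}$ decreases, and $1/q_*=e\prod_{j\ne n}\varphi(t_j)$. With $\bar t_j=\bar p/(j-\bar p)$ we get

$$1/q_*\ge e\prod_{j\ne n}\varphi(\bar t_j)=e^{X(\bar p)}/q(\bar p).$$

This gives the first four rows. For $k\ge12$, use $\varphi(t)\ge e^{-t^2/2}$ and $\sum_{j\ge2}(j-\bar p)^{-2}\le(3/2-\bar p)^{-1}$ to get

$$1/q_*\ge(1+\bar t_1)\exp\Big(1-\bar t_1-\frac{\bar p^2}{3-2\bar p}\Big)>2.465.$$

**Bounds for $\lambda_1,\lambda_2,\sigma$.** Pairing $j$ with $k-j$ gives

$$\sigma=\sum_{j=1}^{n-1}m_j\Big(\frac1j-\frac1{k-j}\Big)+\frac1n-\frac1k.$$

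For $k\le11$, evaluate this and $\lambda_1,\lambda_2$ from (4).

For $k\ge12$, (4) gives $\lambda_1\le\frac{k+2}{2(k+1)}$ and $\lambda_2\le\frac{k+6}{6(k+1)}$. Also, (4) can be written as

$$\frac{m_j}j=\frac1{j(j+1)}+\frac1{k+1}\Big(\frac1{j+1}+\frac1{k-j}\Big)+\frac{m_{j+1}}{k-j}.$$

Sum over $1\le j\le n-2$, and use $m_{n-1}=1$ and $m_1\ge1/2$. This yields

$$\sigma\le1+\frac{H_{k-1}-1}{k+1}+\frac1k-\frac{m_1}{k-1}\le1+\frac{H_{k-1}-1/2}{k+1}.$$

All three bounds decrease in $k$, so it suffices to evaluate them at $k=12$.

**The integrals in $\tau$.** Write $\tau=\sum\lambda_jT_j$, where $w_*T_j=\int_{p_*}^1|R_j'|\,dp/p+R_j(1)$. The log-concave function $R_j$ attains its maximum on $[0,1]$ at some $s\in(p_*,1]$. Since $R_j'/p=(pr_j)'+r_j$,

$$w_*T_j=2sr_j(s)-p_*r_j(p_*)+\int_{p_*}^sr_j-\int_s^1r_j.$$

For $j\ge2$ we have $r_j(1)=0$ and $r_j'(s)=-2r_j(s)/s$. Convexity then gives $\int_s^1r_j\ge sr_j(s)/4$.

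Put $\beta=1-t_j$. Log-concavity gives $r_j(cp_*)\le r_j(p_*)e^{-\beta(c-1)}$, and $p_*r_j(p_*)=w_*(1+t_j)$. With $\kappa=2$ for $j=1$ and $\kappa=7/4$ for $j\ge2$, we obtain

$$\frac{T_j}{1+t_j}\le\max_c\Big(\kappa c-\frac1\beta\Big)e^{-\beta(c-1)}+\frac1\beta-1=\frac{\kappa e^{-1/\kappa-t_j}+t_j}{1-t_j}.$$

The numerator is convex in $t_j$. Since $t_1\le0.475$ and $t_j\le0.192$ for $j\ge2$, it follows that

$$T_1\le\frac{1.23}{1-2\bar p},\qquad T_j\le\frac{1.01\,j}{j-2\bar p}\quad(j\ge2).$$

For $k=9$ we use the sharper bound $T_1\le2.76$, proved as follows. To five decimals, the values of $r_1$ at $0.3,\ 0.6,\ 0.85,\ 1$ are

$$0.59866,\qquad 0.33815,\qquad 0.19806,\qquad 0.13889.$$

By convexity, the trapezoidal rule gives $\int_{0.3}^1r_1\le0.2329$. Also $0<(\log R_1)'(0.85)<0.082$. So $R_1$ increases on $[0,0.85]$, and log-concavity gives $\max R_1\le0.145$. As $X(0.3)>0$, we have $p_*>0.3$. Therefore

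$$w_*T_1\le2r_1(1)-0.3\,r_1(0.3)+\int_{0.3}^1r_1+\frac{2\,(0.145-r_1(1))}{0.85}<0.346.$$

Since $w_*\ge w(0.3)>0.1257$, we get $T_1\le2.76$.

**Conclusion.** For any positive decreasing sequence $(\beta_j)$,

$$\sum\lambda_j\beta_j\le\lambda_1(\beta_1-\beta_3)+\lambda_2(\beta_2-\beta_3)+\sigma\beta_3.$$

Applied to $1+\bar t_j$ and to the bounds for $T_j$, this gives the last two columns. In the last four rows, the left side of (9) is at most $5.89,\ 6.10,\ 5.99,\ 6.39$, respectively. The right side is at least $5.91,\ 6.11,\ 6.33,\ 6.43$. ∎

We also need the function

$$\eta(p)=1-Hp-\Big(1-\frac pn\Big)X(p)=p^2\sum_{j=1}^k\frac{c_j}{j-p}.\tag{10}$$

For every $r\ge1$ we have $\sum_jc_jj^{-r}\ge n^{-r}\sum_jc_j\ge n^{-r}(H-2)>0$. So $\eta(p)/p^2$ has positive Taylor coefficients, and is positive and increasing. In particular,

$$\eta_*:=\eta(p_*)=1-Hp_*\in(0,1),\qquad w_*\le p_*\le1/H.$$

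On $(0,p_*]$ each function $R_j'/p=r_j\big(2-\sum_{i\ne j,n}\frac p{i-p}\big)$ is positive and decreasing. Thus $E$ is convex there. By convexity of $r_j$,

$$E(0)-E(p_*)=\sum_j\lambda_j\Big(p_*r_j(p_*)+\int_0^{p_*}r_j\Big)\le\tfrac32w_*\sigma_1+\tfrac12p_*\sigma.$$

Lemma 6 gives $w_*\le0.133$. We conclude that, for $0\le x\le1$,

$$E(x)\le0.35+0.5\,(1-Hx)_+,\qquad E(x)\le E(0)=O(1/H).\tag{11}$$

## 4. The upper bound in Theorem 1

By (7) and symmetry, it remains to estimate $g(x)$ for $0<x\le1$. Fix such an $x$.

### 4.1. Varying the scale

For $x\le p\le1$ take $h=x/p$ and $a=(0,h)$, so that $a_p=x$. Put

$$V(p)=g_a(x),\qquad A(p)=G_a(x)/x,\qquad M_j(p)=M_a(j).$$

Then $V(x)=g(x)$ and $V(1)=-M_1(1)/k$.

Differentiating $\Phi_a(jh)=F(jh)$ in $h$ gives $(\partial_h\Phi_a)(jh)=jg_a(jh)=jM_j/b_j$. By Lagrange interpolation,

$$(\partial_h\Phi_a)(uh)=-\sum_{j=1}^kM_j\,uq_j(u).$$

Consequently, with primes denoting $d/dp$,

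$$A'=-\frac1p\sum_{j=1}^kq_jM_j,\qquad V'=-\frac1p\sum_{j=1}^k(pq_j)'M_j.\tag{12}$$

By (2) and the definition of $M_0$, we have $\sum_{j\ge1}M_j=D(0,x/p)-M_0=-pM_0'$. Hence

$$\frac{w'}p\sum_{j\ge1}M_j=q'(p)D(0,x/p)-(qM_0)'.$$

Insert (8) into (12) and integrate from $y$ to $1$. Note that $q(1)=0$ and $c_1R_1(1)=1/k$. We get

$$\Big|V(y)-q(y)M_0(y)-\int_y^1q'(p)D(0,x/p)\,dp\Big|\le E(y)\qquad(x\le y\le1).\tag{13}$$

Taking $y=x$ gives, for every $k\ge8$,

$$|g(x)-q(x)g(0)|\le q(x)+E(x)\qquad(0\le x\le1).\tag{14}$$

For the rest of this section let $k\ge9$.

**Lemma 7.** If $\max(x,p_*)\le y\le1$, then $|V(y)|\le\frac58q_*+w_*\tau=1-w_*(K-\tau)$.

*Proof.* Extend $q$ and $w$ by zero to $p>1$. Since $M_0(y)=y\int_y^\infty D(0,x/p)p^{-2}\,dp$,

$$q(y)M_0(y)+\int_y^1q'(p)D(0,x/p)\,dp=-\int_y^\infty\chi'(p)D(0,x/p)\,dp,$$

where $\chi(p)=(w(y)-w(p))/p$.

We have $p^2\chi'=-p^2q'-w(y)$. For $y<1$ this is nonnegative at $p=y$ and negative for $p>1$. The function $-p^2q'$ is log-concave on $(0,1)$, since all zeros of $q'$ are real and exceed $1$. So $\chi$ first increases from $0$ and then decreases to $0$, and $\int_y^\infty|\chi'|=2\max\chi$. For $y=1$ we have $\chi=0$.

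By (13), it suffices to show $\chi\le\frac5{16}q_*$. Write $p=(1+v)p_*$ with $v\ge0$, and put $Q(v)=q(p)/q_*$. Then

$$\frac{\chi(p)}{q_*}\le\frac1{1+v}-Q(v).$$

This is less than $5/16$ for $v\ge20/9$.

For $v\le20/9$ we have $Q(v)=\prod_{j\ne n}(1-t_jv)$. Here $\sum t_j=1$, $t_1\le9/20$, and $t_j\le11/60$ for $j\ge2$. Since $t^{-1}\log(1-tv)$ decreases in $t$,

$$(1+v)Q(v)\ge\Big(1-\frac{9v}{20}\Big)Y(v),\qquad Y(v)=(1+v)\Big(1-\frac{11v}{60}\Big)^3.$$

The function $Y$ is log-concave, with $Y(0)=1$, $Y(2)>25/36$ and $Y(20/9)>0.67$. Considering $[0,2]$ and $[2,20/9]$ separately, we get

$$(1+v)Q(v)\ge\frac{25}{36}\Big(1-\frac{9v}{20}\Big)-\frac1{144}=1-\frac5{16}(1+v).$$

This is the required bound. ∎

By (9), Lemma 7 with $y=x$ proves $|g(x)|<1$ for $p_*\le x\le1$.

### 4.2. An integrating factor

Now let $0<x<p_*$, and consider $x\le p\le p_*$. We bring in the differences that start at $x$:

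$$B(p)=\frac1x\int_0^{x(1/p-1/n)}D(x,s)\,ds,\qquad |B'(p)|\le p^{-2}.$$

Apply (3), with $i=0$ and $\Gamma=G_a$, to the progression $(x,h-x/n)$. Its nodes are $a_{j+p(1-j/n)}$. By (6),

$$B=\Big(\frac1p-\frac1n\Big)V+HA+\rho,\qquad |\rho|\le\sigma.\tag{15}$$

On $(0,p_*]$ define

$$\mu(p)=\frac1{w(p)}\exp\Big(-\int_0^p\frac{X(u)\eta(u)}{1-\eta(u)}\frac{du}u\Big),\qquad \nu=\frac{p\mu}{1-\eta},\qquad \theta=\nu X.$$

Then $\mu'/\mu=-X/(p(1-\eta))$. Using (10), and then differentiating, we find

$$\mu'=-\frac\theta{p^2},\qquad \mu=\Big(\frac1p-\frac1n\Big)\theta+H\nu,\qquad \Big(\frac1p-\frac1n\Big)\theta'+H\nu'=0.\tag{16}$$

Put $H^-=H-1/n$. We have $0\le X\le1-H^-p$, and (10) gives $1-\eta\ge X+H^-p$. Thus

$$\frac X{1-\eta}\le\frac X{X+H^-p}\le1-H^-p.\tag{17}$$

It follows that $p\mu$ increases, and hence so does $\nu$. By (16), $\theta$ decreases, from $\theta(0+)=1$ to $\theta(p_*)=0$.

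Consider

$$Z=\mu V+\theta\rho=\theta B+H(\nu V-\theta A).$$

The two expressions agree by (15) and (16). The same identities give

$$Z'=\theta B'+\theta'\rho+H\nu(V'-XA').$$

By (8), $(pq_j)'-Xq_j=c_jwz_j'$. So (12) yields

$$Z'=\theta B'+\theta'\rho-H\nu q\sum_jc_jz_j'M_j.$$

Here $|\theta B'|\le-\mu'$ and $\nu q=\mu w/(1-\eta)\le1/(1-\eta)$. Integrating from $x$ to $p_*$, we obtain

$$\mu(x)|g(x)|\le\mu(x)-\mu(p_*)\big(1-|V(p_*)|\big)+2\sigma+\sum_j\lambda_j\int_0^{p_*}\frac{Hz_j'}{1-\eta}\,dp.\tag{18}$$

It remains to show that the negative term outweighs the last two terms.

**The last two terms.** Write $c=p/p_*$, so that $\eta\le\eta_*c^2$. Since $H=(1-\eta_*)/p_*$, convexity in $c^2$ gives

$$\frac H{1-\eta}\le\frac{1-\eta_*+\eta_*c^2}{p_*}.$$

We have $\int_0^{p_*}z_j'\,dp=p_*(1+t_j)$. Since $z_j'\le(1+t_j)^2$ and $t_j\le1/2$, also $\int_0^{p_*}c^2z_j'\,dp\le p_*(1+t_j)/2$. As $\sigma_1\ge\sigma$, the last two terms of (18) total at most

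$$2\sigma+(1-\eta_*/2)\sigma_1\le(1-\eta_*/6)(2\sigma+\sigma_1).$$

**The negative term.** We have $H^-p_*=\sum_{j\ne n}t_j(1-p_*/j)\ge1-p_*$. By (17) and $p_*\le0.308$,

$$\int_0^{p_*}\frac{X\eta}{1-\eta}\frac{dp}p\le\eta_*\int_0^1c\big(1-(1-p_*)c\big)\,dc\le0.27\eta_*.$$

Lemma 7 and (9) now give

$$\mu(p_*)\big(1-|V(p_*)|\big)\ge(1-0.27\eta_*)(K-\tau)\ge1.026\,(1-0.27\eta_*)(2\sigma+\sigma_1).$$

Finally, (10) gives $\eta_*\le\frac{\pi^2}6\frac{p_*^2}{1-p_*}<0.23$. In this range $1.026\,(1-0.27\eta_*)>1-\eta_*/6$. So (18) gives $|g(x)|\le1$, and $\widetilde W_k\le1$. ∎

The matching lower bound is proved in Section 6.

## 5. Proof of Theorem 2

Let $N=k-1$, and let $L$ denote interpolation at the points $y_i=ik/N$, $0\le i\le N$. Then $f-Lf=g-Lg$. Put $u=xN/k$; by symmetry we may assume $u\le N/2$. Define

$$\gamma_i=\binom Ni|g(y_i)|,\qquad \pi_i(u)=\frac{|\sin\pi u|}{\pi\binom Nu|u-i|},$$

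with the continuous extension at $u=i$. The $i$-th term of the Lagrange formula for $Lg(x)$ has absolute value $\pi_i\gamma_i$.

**Values at the nodes.** We have $y_i=i+\delta_i$ with $\delta_i=i/N$. For $1\le i\le N/2$ we have $k-y_i=k(1-\delta_i)$ and $(k-i)/(k-y_i)\le1+1/k$. So Lemma 5 gives

$$\gamma_i\le(1-i/k)\,m_i+2H(1+1/k)^2\delta_i(1-\delta_i).\tag{19}$$

By symmetry and $|g(0)|\le1$, for all $0\le i\le N$,

$$\gamma_i\le1+\Lambda\delta_i(1-\delta_i),\qquad \Lambda=2H(1+1/k)^2-N/k.$$

In particular $\gamma_i\le0.79+0.64H$. Since $H\le(k-2)/2$, we also have

$$\Lambda\sum_{i=1}^N\frac{\delta_i(1-\delta_i)}i=\Lambda\,\frac{k-2}{2(k-1)}\le H+\frac Hk-\frac{k-2}{2k}\le H.\tag{20}$$

**The case $1\le u\le N/2$.** Here $\binom Nu\ge N$. The two nodes nearest to $u$ contribute at most $4$ to $\sum_i|\sin\pi u|/|u-i|$, because $\sin\pi t\le4t(1-t)$ on $[0,1]$. The others contribute at most

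$$H_{\lfloor u\rfloor}+H_{N-1-\lfloor u\rfloor}\le2H_{\lfloor k/2\rfloor}\le2H-1.$$

Therefore

$$|Lg(x)|\le\frac{(0.79+0.64H)(3+2H)}{\pi(k-1)}<0.98.\tag{21}$$

The last inequality holds at $k=8$, and the fraction decreases in $k$. With (7), this gives $|g-Lg|<2$.

**The case $0\le u\le1$.** Now

$$\pi_0=\prod_{j=1}^N\Big(1-\frac uj\Big),\qquad \pi_i=\frac ui\prod_{1\le j\le N,\ j\ne i}\Big(1-\frac uj\Big)\le\frac ui\,e^{-(H_N-1)u}.\tag{22}$$

The sum $\sum_{i\ge0}\pi_i$ is the probability of at most one success in independent trials with probabilities $u/j$. So it is at most $1$.

Put $c=Hu$. We claim that

$$|g(x)-\pi_0g(0)|\le\pi_0+\varepsilon(x),\tag{23}$$

where $\varepsilon(x)\le0.35+0.5(1-c)_+$ and $\varepsilon(x)=O(1/H)$ uniformly in $x$.

For $x<1$, comparing factors gives

$$\frac{q(x)}{q_k(x)}=\frac{1-x/k}{1-x/n}\le1+\frac{x/k}{1-x}=\frac{1-u}{1-x}\le\frac{\pi_0}{q_k(x)}.$$

So $q(x)\le\pi_0$, and (23) follows from (14) and (11). For $1\le x\le y_1$, Lemma 5 gives $|g(x)|\le\big(1+2H(1+1/k)/N\big)/k<0.35$, which again implies (23).

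Now $H_N-1\ge0.58H$ for $k\ge8$. Combining (20), (22) and (23),

$$|g(x)-Lg(x)|\le1.35+0.5(1-c)_++ce^{-0.58c}.$$

For $c\ge1$ the last term is at most $1/(0.58e)<0.65$. For $c\le1$ it is at most $c/(1+0.58c)\le0.15+0.5c$. In both cases the total is at most $2$. ∎

## 6. Lower bounds and proof of Theorem 3

**Lower bounds.** These are known; we include a short proof. Fix $k\ge2$, take $f_\epsilon(x)=x^\epsilon$, and let $\epsilon\downarrow0$. For $h>0$,

$$D(\alpha,h)=\alpha^\epsilon-(\alpha+h)^\epsilon+\sum_{j\ge1}b_j\big((\alpha+jh)^\epsilon-(\alpha+h)^\epsilon\big).$$

Hence $\omega_k(f_\epsilon)\le k^\epsilon+2^kk^\epsilon(k^\epsilon-1)\to1$. Also $f_\epsilon(0)=0$, while $f_\epsilon\to1$ on $(0,k]$.

The polynomials defining $\widetilde W_k$ tend to $1$, so $\widetilde W_k\ge1$. This completes Theorem 1. The interpolants $Lf_\epsilon$ tend to a polynomial vanishing at $0$, so $W_k'\ge1$. Any limit $P$ of best approximants satisfies $|P(0)|\le W_k$ and, by continuity, $|1-P(0)|\le W_k$. So $W_k\ge1/2$.

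For the upper bounds we may again assume $k\ge8$ and $\omega_k(f)\le1$. All implied constants are absolute.

**Upper bound for $W_k'$.** For $1\le u\le N/2$, the error is $O(H^2/k)$ by (7) and (21).

For $u\le1$, note that $\sum_{1\le i\le N/2}m_i/i\le\sigma+1=O(1)$. So (19) and its reflection give $\sum_{i\ge1}\gamma_i/i\le H+O(1)$. By (22) and (23),

$$|g-Lg|\le e^{-(H_N-1)u}\big(1+(H+O(1))u\big)+O(1/H)\le1+O(1/H).$$

**Upper bound for $W_k$.** We show that

$$|g(y)-g(x)|\le1+O(1/H)\qquad(0\le x\le y\le1).\tag{24}$$

We may assume $k\ge9$. If $x\ge p_*$, then (24) follows from Lemma 7, because $q_*<1/2$ and $w_*\tau=O(1/H)$.

So let $x\le p_*\le1/H$. Take $a=(x,s)$ with $s=1-x/n$, and put $p=(y-x)/s\in[0,1]$. Applying (14) to the function $t\mapsto f(x+st)$ gives

$$|g_a(y)-q(p)g_a(x)|\le q(p)+O(1/H).$$

We have $g-g_a=P'$, where $P$ interpolates $G$ at the nodes of $a$:

$$P(x+sp)=G(x)\ell(p)-\sum_{j=1}^k\frac{b_jG(a_j)}j\,pq_j(p).$$

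Here $|G(x)|\le x$ by (2), and $\sum_j|b_jG(a_j)|/j\le\sigma x$ by (6). On $[0,1]$ we have $|(pq_j)'|\le1$, since $(pq_j)'$ is the probability of no success minus that of exactly one success in trials with probabilities $p/i$, $i\neq j$. Moreover, by (8),

$$|\ell'(p)-q(p)\ell'(0)|=\Big|\sum_j\frac{q_j(p)-q(p)}j\Big|\le\sum_j\frac{|c_j|}j=O(1).$$

Hence $|P'(y)-q(p)P'(x)|=O(x)=O(1/H)$. Therefore

$$|g(y)-q(p)g(x)|\le q(p)+O(1/H).$$

Since $|g(x)|\le1$ by Theorem 1, this proves (24).

Let $\xi_0$ and $\xi_1$ be the midpoints of the ranges of $g$ on $[0,1]$ and on $[k-1,k]$. By (24) and symmetry, $g$ is within $\frac12+O(1/H)$ of these values on the respective intervals. By (7), $|g|=O(H/k)$ on $[1,k-1]$. In particular $|\xi_0|,|\xi_1|\le\frac12+O(1/H)$.

The linear function with values $\xi_0$ at $0$ and $\xi_1$ at $k$ has slope $O(1/k)$. It therefore approximates $g$ on $[0,k]$ within $\frac12+O(1/H)$. Since $f-g$ is a polynomial of degree less than $k$, Theorem 3 follows. ∎
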